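\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\abbr}[1]{{\sc\lowercase{#1}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\Cd}{\mathsf{C}_{\mathsf D}}
\newcommand{\CP}{\mathsf{C}_{\mathsf P}}
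\newcommand{\CB}{\mathsf{C}_0}
\newcommand{\Cs}{\mathsf{C}_\star}

\begin{document}

\title[Random walks among almost increasing conductances]
{Random Walks Among Almost Increasing Conductances:\\
Gaussian Estimates in Discrete and Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided Gaussian transition estimates and a parabolic Harnack
inequality for lazy discrete time random walks among time increasing
conductances. Dembo, Huang and Zheng obtained these in continuous time and
left the discrete case open. Our proof covers both dynamics and replaces uniform
volume growth by space-time doubling. It also lets the vertex conductances
decrease, as long as the loss in each large parabolic cylinder is a small
fraction of the volume of its base. Some smallness is necessary. Finally, we
disprove the conjecture that the evolving reference measures in these estimates
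stay bounded below, and show that it holds on average over time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG=(V,E)$ be a connected, locally finite graph, possibly with loops, with
graph distance $d(\cdot,\cdot)$ and closed balls $\B(x,r)$. An \emph{environment}
assigns to each time $t\in\bT$ symmetric conductances
$\bPi_t=\{\pi_t(x,y)\}$, positive on $E$, zero off $E$, and Borel measurable in
$t$. Put
\[
\pi_t(x):=\sum_y\pi_t(x,y),\qquad K_t(x,y):=\frac{\pi_t(x,y)}{\pi_t(x)} .
\]
Two Markov processes $\{X_t\}$ are attached to these kernels. The discrete time
random walk (\abbr{DTRW}) has $\bT=\Z_+$ and uses $K_n$ for its $n$-th step. The
constant speed random walk (\abbr{CSRW}) has $\bT=[0,\infty)$ and makes a
$K_t$-step whenever a rate one Poisson clock rings at time $t$. In both cases
we write
\begin{equation}\label{def:mu}
K_{s,t}(x,y):=\bP(X_t=y\,|\,X_s=x),\qquad
\mu_{s,t}(y):=\sum_x\pi_s(x)K_{s,t}(x,y).
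\end{equation}
Our subject is the two-sided Gaussian heat kernel estimate (\abbr{GHKE}): for
all $s<t$ and $d(x,y)\le t-s$,
\begin{equation}\label{ghke}
\frac{\Cs^{-1}\mu_{s,t}(y)}{\pi_s(\B(y,\sqrt{t-s}))}\,
e^{-\Cs\frac{d(x,y)^2}{t-s}}
\le K_{s,t}(x,y)\le
\frac{\Cs\,\mu_{s,t}(y)}{\pi_s(\B(y,\sqrt{t-s}))}\,
e^{-\frac{d(x,y)^2}{\Cs(t-s)}} .
\end{equation}

For time independent, elliptic and lazy conductances, Delmotte \cite{Del} showed
that \eqref{ghke} is equivalent to volume doubling together with a Poincar\'e
inequality, in analogy with the results of \cite{Gr,SC} on manifolds. Once
$\pi_t(x)$ varies with $t$, geometry alone is not enough: conductances on $\Z$
that stay between two constants can produce a ballistic walk \cite{ABGK,HK}.
Dembo, Huang and Zheng \cite[Theorem 1.2]{DHZ} identified \eqref{ghke} as the
right form of the estimate, and proved it for the \abbr{CSRW}. Besides
ellipticity and a uniform Poincar\'e inequality, they assume that
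$t\mapsto\pi_t(x)$ is non-decreasing and that all volumes $\pi_t(\B(x,r))$ are
comparable to one doubling function $v(r)$. For the \abbr{DTRW} they prove an
upper bound without the factor $\mu_{s,t}$. They obtain \eqref{ghke} for this
walk only conditionally on a discrete time parabolic Harnack inequality
(\abbr{PHI}), which they leave open \cite[Theorem 1.8]{DHZ}.

We prove \eqref{ghke} for both walks, under the following weaker conditions.

\begin{defn}\label{def:cond}
The environment is \emph{uniformly elliptic} if for some $\alpha\in(0,1]$,
\begin{equation}\label{ell}
K_t(x,y)\ge\alpha,\qquad\forall t\in\bT,\ (x,y)\in E .
\end{equation}
For the \abbr{DTRW}, condition \eqref{ell} always includes the requirement that
every vertex has a loop, so that the walk is uniformly lazy.

\noindent$\bullet$ It is \emph{space-time doubling} if
\begin{equation}\label{vd}
\pi_t(\B(x,2r))\le\Cd\,\pi_s(\B(x,r)),\qquad\forall x\in V,\ r>0,\ |t-s|\le4r^2 .
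\end{equation}
$\bullet$ With $\cE_t(f;A):=\sum_{x,y\in A}\pi_t(x,y)(f(y)-f(x))^2$, it satisfies
the \emph{uniform Poincar\'e inequality} if for all $t$, $z$, $r>0$ and $f$,
\begin{equation}\label{poinc}
\min_{a\in\R}\sum_{x\in\B(z,r)}(f(x)-a)^2\pi_t(x)\le\CP\,r^2\,\cE_t(f;\B(z,2r)).
\end{equation}
$\bullet$ The \emph{loss} at $x$ during $[s,t]$ is the negative variation
\[
\ell_{s,t}(x):=\sup\Big\{\sum_{i=1}^k\big(\pi_{t_{i-1}}(x)-\pi_{t_i}(x)\big)_+:\
s\le t_0<\dots<t_k\le t,\ t_i\in\bT\Big\},
\]
and $\ell_{s,t}(A):=\sum_{x\in A}\ell_{s,t}(x)$. The environment is
\emph{$\ep$-almost increasing} if for some $r_0<\infty$,
\begin{equation}\label{loss}
\ell_{s,s+r^2}(\B(z,r))\le\ep\,\pi_s(\B(z,r)),\qquad\forall s\in\bT,\ z\in V,\ r\ge r_0 .
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}\emph{[Gaussian estimates for \abbr{DTRW} and \abbr{CSRW}]}
\newline
There exists $\ep_\star=\ep_\star(\alpha,\Cd,\CP)>0$ with the following property.
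If \eqref{ell}--\eqref{loss} hold with $\ep\le\ep_\star$, then the \abbr{DTRW},
respectively the \abbr{CSRW}, satisfies \eqref{ghke} for some finite
$\Cs=\Cs(\alpha,\Cd,\CP,r_0)$.
\end{thm}

Non-decreasing vertex conductances satisfy \eqref{loss} with $\ep=0$, and uniform
volume growth with $v(r)$ doubling implies \eqref{vd}. So Theorem \ref{thm:main}
contains \cite[Theorem 1.2]{DHZ} and settles its discrete time counterpart. It
also applies when the volume of a ball depends on its center, and it needs neither
$\inf_x\pi_0(x)>0$ nor a bound on $\pi_t/\pi_0$. Since $\ep_\star$ does not depend
on $r_0$, the loss matters only at large scales.

\begin{ex}
Take $\Z^d$ with loops and conductances in $[1,\Lambda]$, so that
\eqref{ell}--\eqref{poinc} hold. Theorem \ref{thm:main} applies if each vertex
loses at most $\ep_\star$ in total, at arbitrary times. When $d\ge3$ it also
applies to the \abbr{DTRW} if at every step at most $m$ vertices lose conductance,
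with $m$ fixed but arbitrary, since the left side of \eqref{loss} is then $O(r^2)$.
These vertices may move around and oscillate forever. In general, neither case is
covered by the perturbative result \cite[Proposition 1.11]{DHZ}, which bounds the
variation of $t\mapsto\log\pi_t$, in supremum norm, on every interval $[t,2t+1]$.
\end{ex}

\begin{remark}
Suppose \eqref{ell} holds and each edge conductance increases to a limit
$\pi_\infty(x,y)\le\CB\pi_0(x,y)$. Then the \abbr{DTRW} satisfies \eqref{ghke} if
\emph{and only if} $\bPi_0$ satisfies volume doubling and the Poincar\'e
inequality. Sufficiency is Theorem \ref{thm:main}. For necessity, let $s\to\infty$
in \eqref{ghke} with $t-s$ fixed, and apply Delmotte's equivalence to $\bPi_\infty$,
which is comparable to $\bPi_0$.
\end{remark}

The proof has four stages: {\bf(I)} two local energy inequalities, {\bf(II)} two
growth lemmas, {\bf(III)} the \abbr{PHI}, and {\bf(IV)} the passage from the
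\abbr{PHI} and an exit time bound to \eqref{ghke}. No preliminary heat kernel upper
bound is needed.

To state the \abbr{PHI}, write $u_t=u(t,\cdot)$ and set $\partial^-u_t:=u_{t-1}-u_t$
in discrete time, $\partial^-u_t:=-\partial_tu_t$ in continuous time. Time intervals
are always intersected with $\bT$. A vertex of $A\subseteq V$ is \emph{interior} if
all its neighbors lie in $A$. A function $u$ on $[s,t]\times A$ is a \emph{solution}
if
\begin{equation}\label{heat}
\partial^-u_\xi(x)=K_\xi u_\xi(x)-u_\xi(x)
\end{equation}
at all interior $x$ and all $\xi\in(s,t]$. For the \abbr{CSRW} we ask that $u$ be
absolutely continuous in time and that \eqref{heat} hold for a.e.\ $\xi$.

\begin{thm}\label{thm:phi}\emph{[parabolic Harnack inequality]}
\newline
In the setting of Theorem \ref{thm:main} there is $C=C(\alpha,\Cd,\CP,r_0)$ such
that the following holds. Let $s<t$, $d(x,y)\le t-s$ and $\rho\ge1$, and let $A$ be
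the $\rho$-neighborhood of a geodesic from $x$ to $y$. Then every solution $u\ge0$ on
$[s,t+\rho^2]\times A$ satisfies
\begin{equation}\label{phi}
u(t,y)\le\exp\Big\{C\Big(1+\frac{d(x,y)^2}{t-s}+\frac{t-s}{\rho^2}\Big)\Big\}\,u(s,x).
\end{equation}
\end{thm}

Taking $\rho$ proportional to the radius of a cylinder gives the \abbr{PHI} as
formulated in \cite{DHZ}, cylinders of bounded radius being handled by ellipticity.
Thus Theorem \ref{thm:phi} extends \cite[Theorem 1.6]{DHZ}, and the H\"older
estimate of \cite[Proposition 1.7]{DHZ} holds in discrete time as well.

The skeleton of our argument is classical. Level set estimates are due to De Giorgi
\cite{DG}, and the logarithmic estimate and chaining to Moser \cite{Mo}. Discrete time
Caccioppoli inequalities appear in \cite{CG}. The derivation of a Harnack inequality
from growth lemmas follows Krylov--Safonov \cite{KS} and Grigor'yan \cite{Gr}. It was
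adapted to increasing conductances in \cite{DHZ}, from which we also take the observation
that an increase of $\pi_t$ has the favorable sign in energy estimates. Gaussian bounds
relative to an adjoint solution, which is the role of $\mu_{s,t}$, are known for
non-divergence form operators \cite{Es} and walks \cite{Mu}. Stage {\bf(IV)} is in
that spirit.

Two further ingredients are needed. The first addresses the obstacle pointed out in
\cite{DHZ}, namely the lack of a chain rule for $\log u$ in discrete time. Jensen's
inequality does yield a dissipation term, but this term is only \emph{linear} in large
gradients, which is too weak for \eqref{poinc}. We average the truncated logarithm over a
number of steps equal to the truncation height. A telescoping sum shows that the average has
bounded gradient, so for it the dissipation is quadratic. The second ingredient deals
with the loss. It adds an error that does not shrink with the level set, which rules out
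De Giorgi's iteration at a fixed scale. We make one De Giorgi step per scale instead,
around a point where the solution is nearly maximal.

We next compare $\mu_{s,t}$ with $\pi_t$. For increasing conductances,
\cite[Conjecture 1.3]{DHZ} predicts that $\inf_{t,y}\mu_{0,t}(y)>0$ under the hypotheses
of \cite[Theorem 1.2]{DHZ}, so that \eqref{ghke} would take its classical form. Huang
and Kumagai \cite{HK} had asked earlier whether monotone edge conductances restore the
classical lower bound. The answer is negative on every infinite graph of the class
considered, but positive after averaging in time.

\begin{thm}\label{thm:mu}\emph{[the reference measures]}
Consider either walk.
\newline
(a) Let $\bG$ be infinite, with time independent conductances $\bPi$ satisfying
\eqref{ell}--\eqref{poinc}. Fix $o\in V$ and $\delta\in(0,1]$. There is an environment
with $\bPi_0=\bPi$, in which each conductance either stays constant or is multiplied
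once by $1+\delta$, such that for infinitely many $n$,
\begin{equation}\label{mu-small}
\mu_{0,n}(o)\le2n^{-c\delta}\pi(o),\qquad
K_{0,n}(o,o)\le\frac{Cn^{-c\delta}\,\pi(o)}{\pi(\B(o,\sqrt n))}.
\end{equation}
Here $c,C>0$ depend only on $\alpha,\Cd,\CP$. Given $0\le b_n\uparrow\infty$, there is
also an environment of this type with at most $b_n$ times of change in $[0,n]$, for which
$\liminf_n\mu_{0,n}(o)=0$.
\newline
(b) Suppose \eqref{ell}--\eqref{poinc} hold, $t\mapsto\pi_t(x)$ is non-decreasing, and
$\pi_t(x)\le\CB\pi_0(x)$. Then for some $C=C(\alpha,\Cd,\CP,\CB)$ and all $y\in V$, $N\ge1$,
\begin{equation}\label{mu-avg}
0\le\frac1N\sum_{n=1}^N\log\frac{\pi_n(y)}{\mu_{0,n}(y)}\le C .
\end{equation}
Consequently, the walk started at $y$ spends a finite expected time at $y$ if and only
if $\sum_n1/\pi_0(\B(y,\sqrt n))<\infty$.
\end{thm}

Part (a) with $\bG=\Z^d$ disproves \cite[Conjecture 1.3]{DHZ}. It also bears on a
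question raised after \cite[Proposition 1.11]{DHZ}: do the Gaussian bounds without
$\mu_{s,t}$ persist if the variation $a_n$ of $t\mapsto\log\pi_t$ on $[0,n]$, in supremum
norm, is $O(n^{1/2})$? In our example $a_n\le b_n$, so no unbounded growth rate of $a_n$
guarantees the lower bound. Part (b) gives the occupation time criterion that motivated
the conjecture. When the \emph{edge} conductances increase, recurrence and transience
were recently settled on general graphs by Li and Park \cite{LP}, who proved the increasing
cases of \cite[Conjecture 7.1]{ABGK}; see also Moumeni \cite{Mou}. Their theorems concern
hitting probabilities and occupation times, rather than pointwise bounds such as \eqref{ghke}.

Our last result shows that the smallness of $\ep$ in Theorem \ref{thm:main} cannot be
dropped.

\begin{ppn}\label{ppn:trap}
On $\Z^3$ with loops there is an environment, with conductances bounded above and below,
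that satisfies \eqref{loss} with $r_0=1$ and some $\ep<\infty$, and whose \abbr{DTRW} obeys
\begin{equation}\label{tight}
\sup_nK_{0,n}(0,y)\le C(1+|y|)^{-4},\qquad\forall y\in\Z^3 .
\end{equation}
In particular the laws of $X_n$ are tight, and \eqref{ghke} fails.
\end{ppn}

Multiplying this $\bPi_n$ by $\Lambda^n$ with $\Lambda$ large leaves the walk unchanged and
makes all conductances increasing (compare \cite[Remark 2.2]{HK}). Hence \eqref{vd} cannot
be weakened to doubling at each fixed time either.

Section \ref{sec:energy} contains the energy inequalities and Section \ref{sec:growth} the
growth lemmas. Theorem \ref{thm:phi} is proved in Section \ref{sec:phi}, and Theorem
\ref{thm:main} in Section \ref{sec:gauss}. Sections \ref{sec:mu} and \ref{sec:trap} are
devoted to Theorem \ref{thm:mu} and Proposition \ref{ppn:trap}.

\section{Energy inequalities}\label{sec:energy}

In Sections \ref{sec:energy}--\ref{sec:gauss} we assume \eqref{ell}--\eqref{loss} with
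$r_0\ge2$, and say when $\ep$ has to be small. Until the end of Section \ref{sec:growth},
the letters $C,c$ denote positive constants that depend only on $\alpha,\Cd,\CP$, and not
on $r_0$. The symbol $\int_s^t d\xi$ means integration over $(s,t]$, with respect to counting
measure in discrete time. We write $\langle f\rangle_t:=\sum_xf(x)\pi_t(x)$ and
$\nabla f:=f(y)-f(x)$ on an edge $(x,y)$.

By \eqref{ell}, degrees are at most $1/\alpha$. Iterating \eqref{vd} gives, for
$\gamma:=\log_2\Cd$,
\begin{equation}\label{vol}
\pi_t(\B(y,r))\le C(r/\rho)^\gamma\pi_s(\B(x,\rho))
\quad\text{if }0<\rho\le r,\ d(x,y)\le r,\ |t-s|\le r^2 .
\end{equation}
If $k=d(x,y)\le\tau=t-s$ and $\Gamma$ is a geodesic from $x$ to $y$, then
\begin{equation}\label{path}
\bP\big(X_\xi\in\Gamma\ \ \forall\xi\in[s,t],\ X_t=y\,\big|\,X_s=x\big)\ge(\alpha/e)^{\tau}.
\end{equation}
Indeed, this probability is at least $\alpha^\tau$ for the \abbr{DTRW}, and at least
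$e^{-\tau}(\alpha\tau)^k/k!$ for the \abbr{CSRW}.

\emph{Sub-solutions} and \emph{super-solutions} are defined by putting $\le$, respectively
$\ge$, in \eqref{heat}. If $u$ is a sub-solution, then so is $(u-a)_+$, and $u(\xi,X_\xi)$ is
a submartingale until the walk leaves the interior. If $u$ is a super-solution, then so is
$u\wedge a$.

The loss enters our estimates through the next lemma.

\begin{lem}\label{lem:mass}
Let $A$ be finite and let $f:[s,t]\times V\to[0,M]$ vanish off $A$. For the \abbr{CSRW},
assume $f$ is absolutely continuous in time. Then
\[
\langle f_s\rangle_s\le\langle f_t\rangle_t
+\int_s^t\langle\partial^-f_\xi\rangle_\xi\,d\xi+M\ell_{s,t}(A).
\]
\end{lem}

\begin{proof}
For a partition $s=t_0<\dots<t_k=t$, sum over $i$ and $x$ the inequality
\[
f_{t_{i-1}}\pi_{t_{i-1}}-f_{t_i}\pi_{t_i}
\le(f_{t_{i-1}}-f_{t_i})\pi_{t_i}+M(\pi_{t_{i-1}}-\pi_{t_i})_+ .
\]
In discrete time, the finest partition gives the claim. In continuous time, let the mesh tend
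to zero. By \eqref{loss}, $\xi\mapsto\pi_\xi(x)$ has bounded variation on $[s,t]$. It is thus
bounded and a.e.\ continuous, and dominated convergence applies.
\end{proof}

For the rest of this section fix $z\in V$, $r\ge2$ and $s\le t$ in $\bT$, and set
\[
\B:=\B(z,r),\qquad\B':=\B(z,2r),\qquad\zeta(x):=1\wedge\big(3-2d(z,x)/r\big)_+ .
\]
Then $\zeta=1$ on $\B$, $|\nabla\zeta|\le2/r$, and $\zeta$ is supported in the interior of $\B'$.
We shall use the summation by parts formula
\begin{equation}\label{parts}
\langle\zeta^k(K_\xi g-g)\rangle_\xi=-\frac12\sum_{x,y\in\B'}\pi_\xi(x,y)\,\nabla(\zeta^k)\,\nabla g .
\end{equation}

\begin{lem}\label{lem:cacc}\emph{[Caccioppoli inequality]}
If $w$ is a $[0,1]$-valued sub-solution on $[s,t]\times\B'$, then
\[
\langle w_s^2\I_\B\rangle_s+\frac\alpha2\int_s^t\cE_\xi(w_\xi;\B)\,d\xi
\le\langle w_t^2\I_{\B'}\rangle_t+\frac C{r^2}\int_s^t\langle w_\xi^2\I_{\B'}\rangle_\xi\,d\xi
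+\ell_{s,t}(\B').
\]
\end{lem}

\begin{proof}
We omit the time index $\xi$. At an interior vertex $x$,
\begin{equation}\label{chain-sq}
\partial^-(w^2)\le K(w^2)-w^2-\alpha\sum_yK(x,y)(\nabla w)^2 .
\end{equation}
In continuous time this holds even with $1$ in place of $\alpha$, because
$\partial^-(w^2)\le2w(Kw-w)$. In discrete time it follows from $w_{\xi-1}^2\le(Kw)^2$ and
\[
K(w^2)-(Kw)^2=\frac12\sum_{y,y'}K(x,y)K(x,y')(w(y)-w(y'))^2\ge K(x,x)\sum_yK(x,y)(\nabla w)^2 .
\]
Let $\bar\zeta:=(\zeta(x)+\zeta(y))/2$. Then $\bar\zeta^2\le(\zeta(x)^2+\zeta(y)^2)/2$, and
\[
\tfrac12|\nabla(\zeta^2)\nabla(w^2)|=\bar\zeta\,|\nabla w|\,|\nabla\zeta|\,(w(x)+w(y))
\le\tfrac\alpha2\bar\zeta^2(\nabla w)^2+Cr^{-2}\big(w(x)^2+w(y)^2\big).
\]
So \eqref{chain-sq} and \eqref{parts} give
\[
\langle\zeta^2\partial^-(w^2)\rangle\le-\frac\alpha2\sum_{x,y\in\B'}\pi(x,y)\bar\zeta^2(\nabla w)^2
+Cr^{-2}\langle w^2\I_{\B'}\rangle .
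\]
Now apply Lemma \ref{lem:mass} to $f=\zeta^2w^2$.
\end{proof}

For the logarithm we use the even convex function $H(a):=\sqrt{1+a^2}-1$. It satisfies
\begin{equation}\label{H}
c\,(a^2\wedge|a|)\le H(a)\le a^2\wedge|a|,\qquad H(a+b)\le C\big(H(a)+H(b)\big).
\end{equation}
Define $\cD_\xi(f;A):=\sum_{x,y\in A}\pi_\xi(x,y)H(\nabla f)$.

\begin{lem}\label{lem:log}\emph{[logarithmic inequality]}
Let $0<M\le r$, let $w$ be a super-solution on $[s,t]\times\B'$ with values in $[e^{-M},1]$, and
put $v:=-\log w$. Then
\[
\langle v_s\I_\B\rangle_s+c\int_s^t\cD_\xi(v_\xi;\B)\,d\xi
\le\langle v_t\I_{\B'}\rangle_t+\frac C{r^2}\int_s^t\pi_\xi(\B')\,d\xi+M\ell_{s,t}(\B').
\]
For the \abbr{CSRW} the same holds with $\cE_\xi$ in place of $\cD_\xi$.
\end{lem}

\begin{proof}
Let $\chi(a):=e^{-a}-1+a$, so that $\chi\ge cH$ and $\chi(a)+\chi(-a)\ge a^2$. We claim that at an
interior vertex $x$,
\begin{equation}\label{chain-log}
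\partial^-v\le Kv-v-\sum_yK(x,y)\Phi(\nabla v),
\end{equation}
with $\Phi=\chi$ for the \abbr{CSRW} and $\Phi=cH$ for the \abbr{DTRW}. In continuous time this
restates $\partial^-v\le-(Kw-w)/w$. In discrete time let $m:=-\log Kw(x)$, so $v_{\xi-1}(x)\le m$.
Since $\sum_yK(x,y)e^{-(v(y)-m)}=1$, we have
\[
Kv(x)-m=\sum_yK(x,y)\chi(v(y)-m)\ge c\sum_yK(x,y)H(v(y)-m).
\]
By laziness the last sum is at least $\alpha H(v(x)-m)$. By \eqref{H} it is therefore at least
$c\sum_yK(x,y)H(\nabla v)$, which proves \eqref{chain-log}.

Multiply \eqref{chain-log} by $\zeta(x)^3\pi(x)$ and sum over $x$. With
$h:=\zeta(x)\vee\zeta(y)$, formula \eqref{parts} gives
\begin{equation}\label{log-sum}
\langle\zeta^3\partial^-v\rangle\le\frac3r\sum_{x,y\in\B'}\pi(x,y)h^2|\nabla v|-S,
\qquad S:=\sum_{x,y\in\B'}\pi(x,y)\zeta(x)^3\Phi(\nabla v).
\end{equation}
By symmetry, $S\ge c\sum_{x,y\in\B'}\pi(x,y)h^3H(\nabla v)$. For $\delta\in(0,1)$, $h\in[0,1]$ and
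$|a|\le r$,
\[
h^2|a|/r\le\delta h^3(a^2\wedge|a|)+(\delta r)^{-2}.
\]
For $|a|\le1$ this is Young's inequality. For $|a|>1$, the first term on the right suffices if
$h\ge1/(\delta r)$, and the second suffices otherwise. As $|\nabla v|\le M\le r$, a small fixed
$\delta$ bounds the right side of \eqref{log-sum} by $Cr^{-2}\pi(\B')-S/2$. Finally
$S\ge c\,\cD(v;\B)$, and $S\ge\frac12\cE(v;\B)$ for the \abbr{CSRW}. Apply Lemma \ref{lem:mass} to
$f=\zeta^3v$.
\end{proof}

\section{Growth lemmas}\label{sec:growth}

For space-time points $p=(s,z)$ and $q=(t,y)$ let $\sd(p,q):=|t-s|^{1/2}\vee d(z,y)$. This is a
metric. The cylinder issued from $p$ is
\[
Q(p,r):=[s,s+r^2]\times\B(z,r).
\]
For $r\ge1$, the \emph{density} in it of a space-time set $S$ with time sections $S_\xi$ is
\[
\sm(S;p,r):=\frac{\int_s^{s+r^2}\pi_\xi(S_\xi\cap\B(z,r))\,d\xi}{\int_s^{s+r^2}\pi_\xi(\B(z,r))\,d\xi}.
\]
By \eqref{vol} the denominator is comparable to $r^2\pi_s(\B(z,r))$, and
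\begin{equation}\label{dens}
\sm(S;q,r)\le C(R/r)^{\gamma+2}\,\sm(S;p,R)\qquad\text{if }1\le r\le R,\ q\in Q(p,R-r).
\end{equation}
Also, the part of $Q(p,r)$ with times up to $s+\kappa r^2$ has density at most $C\kappa$. For
$r\ge2$, the part with times after $s+r^2/2$ has density at least some $c_0(\Cd)>0$.

We begin with a single De Giorgi step.

\begin{lem}\label{lem:step}
There is $\eta=\eta(\alpha,\Cd,\CP)\in(0,c_0)$ such that if $\ep\le\eta$, $r\ge r_0$ and $w$ is a
$[0,1]$-valued sub-solution on $Q(p,8r)$, then
\[
\sm(w>0;p,8r)\le\eta\qquad\Longrightarrow\qquad\sm(w>1/4;p,r)\le\eta .
\]
\end{lem}

\begin{proof}
Let $p=(s,z)$ and $\cV:=\pi_s(\B(z,r))$. The constants below do not depend on $\eta$. The integral
of $\langle w_\xi^2\I_{\B(z,8r)}\rangle_\xi$ over $(s,s+64r^2]$ is at most $C\eta r^2\cV$. So the
integrand is at most $C\eta\cV$ at some time $t\in(s+r^2,s+64r^2]$. Lemma \ref{lem:cacc}, with
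radius $4r$ and terminal time $t$, together with \eqref{loss}, gives
\begin{equation}\label{step1}
\sup_{\xi\in[s,s+r^2]}\langle w_\xi^2\I_{\B(z,4r)}\rangle_\xi
+\int_s^{s+r^2}\cE_\xi(w_\xi;\B(z,4r))\,d\xi\le C\eta\cV .
\end{equation}
Let $\kappa\in(0,1)$, and let $\{x_i\}$ be a maximal subset of $\B(z,r)$ with mutual distances
greater than $\kappa r$. The balls $\B_i:=\B(x_i,\kappa r)$ cover $\B(z,r)$. The balls
$\B(x_i,2\kappa r)$ lie in $\B(z,4r)$, and by doubling each vertex belongs to at most $C$ of them.
For $\xi\in[s,s+r^2]$ we have $\pi_\xi(\B_i)\ge c\kappa^\gamma\cV$. Hence, if $\eta$ is small in
terms of $\kappa$, then \eqref{step1} shows that $\{w_\xi\le1/8\}$ carries at least half of the
$\pi_\xi$-mass of each $\B_i$. Writing the variance as a sum over pairs and using \eqref{poinc},
\[
\tfrac1{128}\,\pi_\xi(\{w_\xi>1/4\}\cap\B_i)\le\min_a\langle(w_\xi-a)^2\I_{\B_i}\rangle_\xi
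\le\CP\kappa^2r^2\,\cE_\xi(w_\xi;\B(x_i,2\kappa r)).
\]
Sum over $i$, integrate over $\xi$ and use \eqref{step1} again. This yields
$\sm(w>1/4;p,r)\le C\kappa^2\eta$. Choose first $\kappa$ with $C\kappa^2\le1$, and then $\eta$.
\end{proof}

\begin{lem}\label{lem:gr1}\emph{[first growth lemma]}
There are $\eta_1=\eta_1(\alpha,\Cd,\CP)>0$ and $r_1=r_1(\alpha,\Cd,\CP,r_0)\ge2$ such that if
$\ep\le\eta$, $R\ge r_1$ and $w$ is a $[0,1]$-valued sub-solution on $Q(p,R)$, then
\[
\sm(w>0;p,R)\le\eta_1\qquad\Longrightarrow\qquad w(p)\le1/2 .
\]
\end{lem}

\begin{proof}
Suppose $w(p)>1/2$ and $R\ge16r_0+2$. Let $q=(t,y)$ maximize $w(\cdot)-\sd(p,\cdot)/R$ over $Q(p,R)$,
and put $W:=w(q)$. Then $W>1/2$ and $\sd(p,q)<R/2$. By the triangle inequality,
\begin{equation}\label{near-max}
w\le W+r/R\quad\text{on }Q(q,r),\qquad\forall r\le R/2 .
\end{equation}
Let $\rho_j:=8^{-j}R/2$ and $g_j:=2^{-j-1}$, and let $J$ be the last index with $\rho_J\ge r_0$. We
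show by induction that
\begin{equation}\label{induct}
\sm(w>W-g_j;q,\rho_j)\le\eta,\qquad0\le j\le J .
\end{equation}
For $j=0$ this follows from \eqref{dens} once $\eta_1$ is small, since $W-g_0>0$. Assume it for some
$j<J$. As $\rho_j/R\le g_j$, the sub-solution $(w-W+g_j)_+/(2g_j)$ is $[0,1]$-valued on $Q(q,\rho_j)$
by \eqref{near-max}. It exceeds $1/4$ exactly where $w>W-g_{j+1}$. So Lemma \ref{lem:step} gives
\eqref{induct} for $j+1$.

Since $\eta<c_0$, there is $(t',y')\in Q(q,\rho_J)$ with $w(t',y')\le W-g_J$ and
$t'-t>\rho_J^2/2\ge d(y,y')$. Run the walk from $q$ until time $t'$ or until it leaves $\B(y,\rho_J)$.
As $\rho_J<8r_0$, it stops in $Q(q,8r_0+1)$. By \eqref{path} it stops at $(t',y')$ with probability at
least $(\alpha/e)^{64r_0^2}$. The submartingale property and \eqref{near-max} give
\[
W\le W+\frac{8r_0+1}R-(\alpha/e)^{64r_0^2}\,g_J .
\]
But $g_J=\frac12(2\rho_J/R)^{1/3}\ge\frac12R^{-1/3}$, so this is impossible for large $R$.
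\end{proof}

The next lemma is where we average in time.

\begin{lem}\label{lem:gr2}\emph{[second growth lemma]}
For each $\theta\in(0,1)$ there are $\ep_\theta\in(0,\eta]$ and $\lambda\in(0,1)$, depending only on
$\theta,\alpha,\Cd,\CP$, and an integer $r_2\ge2$, depending also on $r_0$, with the following property.
If $\ep\le\ep_\theta$, $r\ge r_2$ and $u\ge0$ is a solution on $Q(p,8r)$, then
\[
\sm(u\ge1;p,r)\ge\theta\qquad\Longrightarrow\qquad u(p)\ge\lambda .
\]
\end{lem}

\begin{proof}
Write $p=(s,z)$, $\B_k:=\B(z,kr)$ and $\cV:=\pi_s(\B_1)$. Let $M\ge2$ be an integer, to be chosen at
the end; no constant below depends on it. Assume $\ep\le\ep_\theta:=\eta\wedge M^{-1}$ and
$r\ge r_0\vee M^2$. Set
\[
w:=1\wedge(u+e^{-M}),\qquad v:=-\log w\in[0,M].
\]
Then $w$ is a super-solution, and $v=0$ wherever $u\ge1$. Lemma \ref{lem:log} with radius $4r$ gives
\begin{equation}\label{diss}
\int_s^{s+2r^2}\cD_\xi(v_\xi;\B_4)\,d\xi\le CM\cV .
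\end{equation}

\noindent$\bullet$ {\bf Step I: a variance bound.} We claim that
\begin{equation}\label{var}
\int_s^{s+r^2}\min_a\langle(v_\xi-a)^2\I_{\B_2}\rangle_\xi\,d\xi\le CMr^2\cV .
\end{equation}
For the \abbr{CSRW}, \eqref{diss} holds with $\cE_\xi$, and \eqref{var} follows from \eqref{poinc}.
For the \abbr{DTRW}, let $n$ range over $(s,s+r^2]$ and define
\[
\bar v_n:=\frac1M\sum_{k=1}^Mv_{n+k},\qquad
\Sigma:=\frac1M\sum_n\sum_{k=1}^M\ \sum_{x,y\in\B_4,\,(x,y)\in E}\pi_n(x)H(\nabla v_{n+k}).
\]
By \eqref{ell}, $\pi_n(x)\le\alpha^{-1}\pi_{n+k}(x,y)+\ell_{n,n+M}(x)$. Moreover $H(\nabla v)\le M$ and
$\sum_n\ell_{n,n+M}\le M\ell_{s,s+2r^2}$. Hence \eqref{diss} and \eqref{loss} give
\begin{equation}\label{Sigma}
\Sigma\le CM\cV+CM^2\ep\cV\le CM\cV .
\end{equation}

For neighbors $x,y\in\B_4$ we have $w_{m-1}(x)\ge\alpha w_m(y)$, that is,
$v_{m-1}(x)-v_m(y)\le\log(1/\alpha)$. Therefore
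\begin{align*}
\bar v_n(x)-\bar v_n(y)&=\frac1M\sum_{k=1}^{M-1}\big(v_{n+k}(x)-v_{n+k+1}(y)\big)
+\frac{v_{n+M}(x)-v_{n+1}(y)}M\\
&\le\log(1/\alpha)+1 .
\end{align*}
Exchanging $x$ and $y$ shows that $|\nabla\bar v_n|\le C$. By \eqref{H} and the convexity of $H$,
\[
(\nabla\bar v_n)^2\le CH(\nabla\bar v_n)\le\frac CM\sum_{k=1}^MH(\nabla v_{n+k}).
\]
So $\sum_n\cE_n(\bar v_n;\B_4)\le C\Sigma$. In view of \eqref{poinc} and \eqref{Sigma}, the bound
\eqref{var} holds with $\bar v$ in place of $v$.

It remains to compare $v$ and $\bar v$. For $x\in\B_2$, the value $u_{m-1}(x)$ lies between the least
and the greatest value of $u_m$ on the neighbors of $x$. The same is true of $v$, which is a monotone
function of $u$. Thus
\[
(v_{m-1}(x)-v_m(x))^2\le\max_{y:(x,y)\in E}(\nabla v_m)^2\le CM\sum_{y:(x,y)\in E}H(\nabla v_m).
\]
Since $(\bar v_n-v_n)^2\le M\sum_{k=1}^M(v_{n+k-1}-v_{n+k})^2$, we obtain
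\[
\sum_n\langle(\bar v_n-v_n)^2\I_{\B_2}\rangle_n\le CM^3\Sigma\le CM^4\cV\le Cr^2\cV .
\]
This proves \eqref{var}.

\smallskip
\noindent$\bullet$ {\bf Step II: a good time.}
Let $Z_\xi:=\pi_\xi(\{v_\xi=0\}\cap\B_1)$. Then $Z_\xi\le C\cV$ and
$\int_s^{s+r^2}Z_\xi\,d\xi\ge c\theta r^2\cV$. So for some $\kappa=\kappa(\theta,\Cd)\in(0,1)$, the set
of $\xi\in(s+\kappa^2r^2,s+r^2]$ with $Z_\xi\ge\kappa\cV$ has measure at least $\kappa^2r^2$. By
\eqref{var} there are $t$ in this set and $a\in\R$ with
$\langle(v_t-a)^2\I_{\B_2}\rangle_t\le C_\theta M\cV$. Here and below $C_\theta$ may depend also on
$\theta$. In particular $a^2Z_t\le C_\theta M\cV$, so $a^2\le C_\theta M$. By Cauchy--Schwarz,
\[
\langle v_t\I_{\B_2}\rangle_t\le C_\theta\sqrt M\,\cV .
\]

\noindent$\bullet$ {\bf Step III: conclusion.}
Apply Lemma \ref{lem:log} with radius $r$ on $[\xi,t]$. As $M\ep\le1$, we get
$\langle v_\xi\I_{\B_1}\rangle_\xi\le C_\theta\sqrt M\,\cV$ for all $\xi\in[s,t]$. Where $u<e^{-M}$ we
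have $v\ge M-\log2\ge M/2$. Hence, by \eqref{vol},
\[
\sm(u<e^{-M};p,\kappa r)\le C_\theta M^{-1/2}\qquad\text{whenever }\kappa r\ge1 .
\]
Fix $M$ so that the right side is at most $\eta_1$. For $\kappa r\ge r_1$, Lemma \ref{lem:gr1} applies
to $(1-e^Mu)_+$ on $Q(p,\kappa r)$. It yields $u(p)\ge\lambda:=e^{-M}/2$.
\end{proof}

\section{Parabolic Harnack inequality}\label{sec:phi}

By \eqref{dens} we can fix $\theta=\theta(\Cd)\in(0,1/2]$ such that $\sm(S;q,r)\ge1/2$ implies
$\sm(S;p',13r)\ge\theta$ whenever $r\ge1$ and $q\in Q(p',12r)$. Take $\ep_\star:=\ep_\theta$, $\lambda$ and
$r_2$ from Lemma \ref{lem:gr2} for this $\theta$. From now on $\ep\le\ep_\star$, and the constants $C,c$ may
depend on $r_0$ too.

Given a solution $u\ge0$ and $k>0$, call the pair $(q,r)$ \emph{$k$-good} if $\sm(u\ge k;q,r)\ge1/2$. If $u$
is defined on $Q(p',104r)$ and $r\ge r_2$, then Lemma \ref{lem:gr2} shows that
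\begin{equation}\label{spread}
(q,r)\text{ is $k$-good},\quad q\in Q(p',12r)\qquad\Longrightarrow\qquad u(p')\ge\lambda k .
\end{equation}

\begin{ppn}\label{ppn:phi}
Let $R\ge2r_2$, $p=(s,x)$, and let $u\ge0$ be a solution on $Q(p,60R)$. Then $u(q)\le Cu(p)$ for every
$q=(t,y)\in Q(p,2R)$ with $t-s\ge R^2$.
\end{ppn}

\begin{proof}
Put $\beta:=\log_2(1/\lambda)$. We first show that for $q_0=(t_0,y_0)\in Q(p,3R)$ with $t_0-s\ge R^2/2$,
and an integer $r\in[r_2,R/2]$,
\begin{equation}\label{poly}
(q_0,r)\text{ is $k$-good}\qquad\Longrightarrow\qquad u(p)\ge\lambda(r/R)^\beta k .
\end{equation}
Let $\rho_j:=2^jr$, $t_j:=t_{j-1}-\rho_j^2$ and $q_j:=(t_j,y_0)$, and let $J$ be the last index with
$\rho_J\le R/2$. Then $t_0-t_J\le\frac43\rho_J^2\le R^2/3$, so $q_j\in Q(p,3R)$ for $j\le J$. Every
$p'\in Q(q_j,\rho_j)$ satisfies $q_{j-1}\in Q(p',2\rho_{j-1})$. By \eqref{spread} and induction,
$(q_j,\rho_j)$ is $\lambda^jk$-good for $j\le J$. Since $\rho_J>R/4$ we have $q_J\in Q(p,12\rho_J)$, and one
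more use of \eqref{spread} gives $u(p)\ge\lambda^{J+1}k$. All cylinders involved lie in $Q(p,56R)$. As
$2^J\le R/r$, this proves \eqref{poly}.

Now assume $u(q)>0$, and let $q^*=(t^*,y^*)$ maximize $(R-\sd(q,\cdot))^\beta u(\cdot)$ over $Q(q,R)$. With
$D:=R-\sd(q,q^*)>0$ and $U:=u(q^*)$,
\begin{equation}\label{pick}
u(q)\le(D/R)^\beta U .
\end{equation}
Define $\sigma\in(0,1)$ by $(1-\sigma)^{-\beta}=1+\lambda/4$, and let $r:=\lfloor\sigma D/8\rfloor$. By
maximality, $u\le(1+\lambda/4)U$ on $Q(q^*,8r)$.

Suppose $r\ge r_2$. Then $(q^*,r)$ is $U/2$-good. Otherwise the non-negative solution $(1+\lambda/4)U-u$ would
exceed $U/2$ on a set of density at least $1/2$ in $Q(q^*,r)$, and Lemma \ref{lem:gr2} would give
$\lambda U/4\ge\lambda U/2$. Since $r\ge\sigma D/16$, we deduce from \eqref{poly} that $u(p)\ge c(D/R)^\beta U$.

Suppose instead that $r<r_2$, so that $D\le C$. Let $q_0:=(t^*-2r_2^2,y^*)$. By \eqref{path}, the walk started
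at any point of $Q(q_0,r_2)$ reaches $q^*$ along a geodesic with probability at least $c$. So $u\ge cU$ on this
cylinder, and \eqref{poly} gives $u(p)\ge cR^{-\beta}U\ge c(D/R)^\beta U$.

In both cases \eqref{pick} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
Let $\tau:=t-s$, $N:=1+d(x,y)^2/\tau+\tau/\rho^2$, $n:=\lceil2000N\rceil$ and $R:=\sqrt{\tau/(2n)}$. If $R<2r_2$
then $\tau\le CN$, and \eqref{phi} follows from \eqref{path}, the geodesic being interior to $A$.

Otherwise note that $60R\le\rho$ and $d(x,y)/n\le R$. Put $t_i:=s+\lfloor i\tau/n\rfloor$ for $0\le i<n$, and
$t_n:=t$. Let $x_i$ be the vertex of the geodesic at distance $\lfloor i\,d(x,y)/n\rfloor$ from $x$. Then
$t_{i+1}-t_i\in[R^2,4R^2]$ and $d(x_i,x_{i+1})\le2R$, while $Q((t_i,x_i),60R)\subseteq[s,t+\rho^2]\times A$.
Applying Proposition \ref{ppn:phi} $n$ times gives $u(t,y)\le C^nu(s,x)$.
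\end{proof}

\section{From the Harnack inequality to Gaussian bounds}\label{sec:gauss}

The first growth lemma controls the displacement of the walk.

\begin{lem}\label{lem:mgf}
For all $s\le t$, $z\in V$ and $b\in[0,1]$,
\[
\E\big[e^{b\,d(z,X_t)}\,\big|\,X_s=z\big]\le Ce^{Cb^2(t-s)} .
\]
\end{lem}

\begin{proof}
Counting jumps bounds the left side by $e^{2(t-s)}$, so we may assume that $b>0$ is small. Let $r:=1/(4b)$ and
$T:=\lfloor\kappa r^2\rfloor$, for a small constant $\kappa$. On $Q((s,z),r)$, let $w(\xi,x)$ be the probability
that the walk started at $(\xi,x)$ leaves $\B(z,r)$ by time $s+T$. This is a solution, and it vanishes for
$\xi\ge s+T$. Thus $\{w>0\}$ has density at most $C\kappa$, which is at most $\eta_1$ for a suitable $\kappa$.
For small $b$ we have $r\ge r_1$ and $T\ge\kappa r^2/2$, and Lemma \ref{lem:gr1} gives $w(s,z)\le1/2$.

This holds for every starting point $(s,z)$. By the strong Markov property, the walk moves to distance $j(r+1)$
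within time $T$ with probability at most $2^{-j}$. As $b(r+1)\le1/2$, for $t-s\le T$ the expectation in the lemma
is at most $\sum_{j\ge0}2^{-j}e^{(j+1)/2}<\infty$. For general $t$, split $[s,t]$ into at most
$1+(t-s)/T\le1+Cb^2(t-s)$ such intervals and use the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s<t$ and $y\in V$. Write $\tau:=t-s$ and $|x|:=d(x,y)$. For $\sigma\in[0,\tau]$ and $b\in[0,1]$ set
\[
u(\sigma,x):=K_{t-\sigma,t}(x,y),\qquad W(\sigma,b):=\sup_xu(\sigma,x)e^{b|x|} .
\]
The Chapman--Kolmogorov equation, the triangle inequality and Lemma \ref{lem:mgf} give
\begin{equation}\label{W}
W(0,b)=1,\qquad W(\sigma',b)\le Ce^{Cb^2(\sigma'-\sigma)}W(\sigma,b)\quad\text{for }\sigma\le\sigma' .
\end{equation}
The function $(\xi,x)\mapsto K_{\xi,t}(x,y)$ is a solution on $[s,t]\times V$. So Theorem \ref{thm:phi} with
$\rho^2=\sigma$ shows that for $1\le\sigma<\sigma'\le\tau$ and $d(x,x')\le\sigma'-\sigma$,
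\begin{equation}\label{har-u}
u(\sigma,x)\le\exp\Big\{C\Big(\frac{\sigma'}\sigma+\frac{d(x,x')^2}{\sigma'-\sigma}\Big)\Big\}\,u(\sigma',x').
\end{equation}
We shall find a number $P\in(0,1]$, depending on $s,t,y$, such that
\begin{align}
u(\tau,x)&\le CPe^{Cb^2\tau-b|x|},&&\forall x\in V,\ b\in[0,1],\label{up}\\
u(\tau,x)&\ge cPe^{-C|x|^2/\tau},&&\forall|x|\le\tau .\label{low}
\end{align}
For $\tau<16$ we may take $P=1$, by \eqref{W} and \eqref{path}. Otherwise define $J\ge1$ by
$4^{J+1}\le\tau<4^{J+2}$, and put
\[
P_j:=u(4^j,y),\qquad W_j:=W(4^j,2^{-j}),\qquad P:=P_J .
\]

\noindent$\bullet$ {\bf Step I: the diagonal value controls $W_j$.}
By \eqref{har-u}, $P_j\le C_1P_{j+1}$ for some $C_1\ge1$ and all $j<J$. We claim that for a large constant $C_2$,
\begin{equation}\label{WP}
W_j\le C_2P_{j+1},\qquad0\le j<J .
\end{equation}
For $j\ge1$, \eqref{W} gives $W(4^j,2^{1-j})\le C_3W_{j-1}$, that is,
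\begin{equation}\label{far}
u(4^j,x)e^{2^{-j}|x|}\le C_3W_{j-1}e^{-2^{-j}|x|},\qquad\forall x\in V .
\end{equation}
Fix $L\ge2$ with $e^L\ge C_1C_3$. If $2^j<L$, then \eqref{WP} holds because $W_j\le C$ by \eqref{W} and
$P_{j+1}\ge c$ by \eqref{path}. Let $2^j\ge L$, and assume \eqref{WP} for $j-1$. When $|x|\ge L2^j$, the left side
of \eqref{far} is at most $W_{j-1}/C_1\le C_2P_j/C_1\le C_2P_{j+1}$. When $|x|<L2^j\le4^j$, it is at most
$C(L)P_{j+1}$ by \eqref{har-u}. Taking $C_2\ge C(L)$ closes the induction.

\smallskip
\noindent$\bullet$ {\bf Step II: proof of \eqref{up} and \eqref{low}.}
Let $b=2^{-j}$ with $0\le j<J$. Since $J-j\le b^2\tau$, we get from \eqref{W} and \eqref{WP} that
\[
W(\tau,b)\le Ce^{Cb^2\tau}C_1^{J-j}P\le Ce^{C'b^2\tau}P .
\]
Any $b\in[0,1]$ is dominated by such a dyadic $b'$ with $b'\le2b\vee(8/\sqrt\tau)$, and $W$ is non-decreasing in
$b$. This proves \eqref{up}. For $|x|\le\tau/2$, \eqref{low} follows from \eqref{har-u} applied to the points
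$(4^J,y)$ and $(\tau,x)$. For $\tau/2<|x|\le\tau$ it follows from \eqref{path}, as $P\le1$.

\smallskip
\noindent$\bullet$ {\bf Step III: identifying $P$.}
Multiply \eqref{up}, with $b=(\tau\vee1)^{-1/2}$, by $\pi_s(x)$ and sum over $V$, using \eqref{vol}. Do the same
with \eqref{low}, summing over $\B(y,\sqrt\tau)$. The result is
\[
cP\,\pi_s(\B(y,\sqrt\tau))\le\mu_{s,t}(y)\le CP\,\pi_s(\B(y,\sqrt\tau)).
\]
So \eqref{low} is the lower bound in \eqref{ghke}. The upper bound is \eqref{up} with $b=|x|/(2C\tau)$, where
$C\ge1$ is the constant in its exponent.
\end{proof}

The choice $b=\tau^{-1/2}$ in \eqref{up} also shows that for all $x,y\in V$ and $t-s\ge1$,
\begin{equation}\label{all-x}
K_{s,t}(x,y)\le\frac{C\mu_{s,t}(y)}{\pi_s(\B(y,\sqrt{t-s}))}\,e^{-d(x,y)/\sqrt{t-s}} .
\end{equation}

\section{The reference measures}\label{sec:mu}

In this section $t\mapsto\pi_t(x)$ is non-decreasing. For integers $1\le m\le n$ let
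\[
G_{m,n}(y):=\sum_x\big(\pi_m(x)-\pi_{m-1}(x)\big)K_{m-1,n}(x,y)\ge0 .
\]
For the \abbr{DTRW}, and for the \abbr{CSRW} with $\bPi_t=\bPi_{\lceil t\rceil}$, reversibility gives
$\pi_mK_{m-1,m}=\pi_m$. Hence
\begin{equation}\label{incr}
\mu_{m,n}(y)-\mu_{m-1,n}(y)=G_{m,n}(y).
\end{equation}
For a general \abbr{CSRW} we still have
\begin{equation}\label{incr2}
0\le\mu_{m,n}(y)-\mu_{m-1,n}(y)\le e\,G_{m,n}(y).
\end{equation}
To see this, let $f_\xi(x):=K_{\xi,n}(x,y)$ and integrate by parts on $[m-1,m]$:
\[
f_m(x)\pi_m(x)-f_{m-1}(x)\pi_{m-1}(x)
=\int f_\xi(x)\,d\pi_\xi(x)-\int\pi_\xi(x)(K_\xi f_\xi-f_\xi)(x)\,d\xi .
\]
Now sum over $x$. The sums converge absolutely, by \eqref{vol} and the Poisson tail of the number of jumps. The
last term sums to zero by reversibility. Finally $0\le f_\xi\le ef_{m-1}$, since the clock is silent during
$[m-1,\xi]$ with probability at least $1/e$.

\begin{proof}[Proof of Theorem \ref{thm:mu}]
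(a) For $k\ge4$ let $E_k$ be the set of edges with both endpoints in $\{x:2^{k-1}<d(o,x)\le2^k\}$. These sets are
disjoint. Pick $z_k$ with $d(o,z_k)=3\cdot2^{k-2}$. Every edge meeting $\B(z_k,2^{k-3})$ belongs to $E_k$, and
$\pi(\B(z_k,2^{k-3}))\ge c\,\pi(\B(o,2^{k+1}))$ by doubling.

For $j\ge2$ choose an even integer $T_j\ge16^{2^j}$. For each $k\in[2^j,2^{j+1})$, multiply the conductances in
$E_k$ by $1+\delta$ from time $m_k:=T_j-4^k$ on. In continuous time put $\bPi_t=\bPi_{\lceil t\rceil}$. Since
$\bPi\le\bPi_t\le2\bPi$, Theorem \ref{thm:main} applies with $\ep=0$, and its constant does not depend on $\delta$
or $\{T_j\}$. For $n=T_j$ and $m=m_k$, its lower bound gives
\[
G_{m,n}(o)\ge\delta\sum_{x\in\B(z_k,2^{k-3})}\pi(x)K_{m-1,n}(x,o)\ge c\,\delta\,\mu_{m-1,n}(o).
\]
By \eqref{incr}, the non-decreasing sequence $m\mapsto\mu_{m,T_j}(o)$ thus grows by a factor of at least
$1+c\delta$ at $2^j$ distinct times. It ends at $\pi_{T_j}(o)\le2\pi(o)$. Therefore
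\[
\mu_{0,T_j}(o)\le2(1+c\delta)^{-2^j}\pi(o).
\]
With $T_j=16^{2^j}$ this is the first bound in \eqref{mu-small}, and the second follows from \eqref{ghke}.

For the last assertion, note that the changes of stage $j$ occur after time $T_j/2$, and that the stages up to $j$
comprise fewer than $2^{j+1}$ times of change. So it suffices to choose $T_j$ with $b_{T_j/2}\ge2^{j+1}$.

\smallskip
\noindent(b) By \eqref{incr} and \eqref{incr2}, $\mu_{0,n}\le\mu_{n,n}=\pi_n$, so each term of \eqref{mu-avg} is
non-negative. The same relations and \eqref{all-x} give, with $k=n-m+1$,
\[
\log\frac{\mu_{m,n}(y)}{\mu_{m-1,n}(y)}\le\frac{e\,G_{m,n}(y)}{\mu_{m-1,n}(y)}
\le C\sum_x\big(\pi_m(x)-\pi_{m-1}(x)\big)\frac{e^{-d(x,y)/\sqrt k}}{\pi_0(\B(y,\sqrt k))} .
\]
Sum over $1\le m\le n\le N$. The left side telescopes to the sum in \eqref{mu-avg}. On the right, fix $k$. The
increments at $x$ add up to at most $\CB\pi_0(x)$, and the sum over $x$ is then bounded by \eqref{vol}. There are
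$N$ values of $k$, so \eqref{mu-avg} follows.

By \eqref{mu-avg} and Markov's inequality, $\mu_{0,n}(y)\ge c\,\pi_0(y)$ for at least half of the integers
$n\in[N,2N)$. Also $\mu_{0,n}(y)\le\CB\pi_0(y)$ for all $n$. By \eqref{ghke}, $\sum_{N\le n<2N}K_{0,n}(y,y)$ is
therefore comparable to $N\pi_0(y)/\pi_0(\B(y,\sqrt N))$. Summing over dyadic $N$ gives the criterion. For the
\abbr{CSRW}, use in addition that $e^{-1}K_{0,n}(y,y)\le K_{0,t}(y,y)\le eK_{0,n+1}(y,y)$ for $t\in[n,n+1]$.
\end{proof}

\section{Beyond small losses}\label{sec:trap}

We prescribe a summable solution of the forward equation, and then choose the conductances to fit it.

\begin{proof}[Proof of Proposition \ref{ppn:trap}]
Here $|x|$ is the Euclidean norm, $\omega(x):=(1+|x|)^{-4}$ and
$\Delta\phi(x):=\sum_{|y-x|=1}(\phi(y)-\phi(x))$. Fix smooth $f,g:\R^3\to[0,1]$ such that
\begin{align*}
g&=1\ \text{ on }\{|x|\le1.1\},&g&=0\ \text{ on }\{|x|\ge1.4\},\\
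f&=1\ \text{ on }\{|x|\le1.6\},&f&=0\ \text{ on }\{|x|\ge1.9\}.
\end{align*}
For $j\ge4$ put $f_j:=f(2^{-j}\cdot)$ and $g_j:=g(2^{-j}\cdot)$. Let $F_j$ and $F_j'$ be the sets of edges on which
$\nabla f_j\ne0$ and $\nabla g_j\ne0$, respectively. Their endpoints lie in $\{1.5<2^{-j}|x|<2\}$ and
$\{1<2^{-j}|x|<1.5\}$, so all these sets are disjoint. Let $\sigma_j(n):=(-1)^{\lfloor n/4^j\rfloor}$ and
\[
h_n:=\sum_{j\ge4}16^{-j}h_{n,j},\qquad
h_{n,j}:=\begin{cases}33f_j-g_j,&\sigma_j(n)=1,\\33g_j-f_j,&\sigma_j(n)=-1.\end{cases}
\]
The function $h_{n,j}$ equals $32$ on $\{|x|\le2^j\}$, vanishes on $\{|x|\ge2^{j+1}\}$, and takes values in $[-1,33]$.
On $\{2^j\le|x|<2^{j+1}\}$ we thus have $16^{-j}\le h_n\le36\cdot16^{-j}$, while $h_n$ is a fixed positive constant on
$\{|x|<16\}$. So $c\,\omega\le h_n\le C\omega$.

At time $n\ge1$, give conductance $1/33$ to the edges of $F_j$ if $\sigma_j(n)=1$, and to those of $F_j'$ if
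$\sigma_j(n)=-1$. Give conductance $1$ to all other edges that are not loops. Then on every such edge,
\begin{equation}\label{flux}
\pi_n(x,y)\nabla h_n=\sum_{j\ge4}16^{-j}\sigma_j(n)\nabla(f_j-g_j).
\end{equation}
For a constant $A$ and $n\ge0$ define
\[
\nu_n:=A\omega+\sum_{j\ge4}16^{-j}\Big(\sum_{m=1}^n\sigma_j(m)\Big)\Delta(f_j-g_j).
\]
The inner sum is at most $4^j$ in absolute value. The function $\Delta(f_j-g_j)$ is $O(4^{-j})$ and is supported in
$\{2^j<|x|<2^{j+1}\}$. Hence $|\nu_n-A\omega|\le C\omega$, with $C$ independent of $A$. Fix $A$ so large that
\[
\pi_n(x):=\nu_{n-1}(x)/h_n(x)\ge7,\qquad\forall n\ge1,\ x\in\Z^3 .
\]
Choose the loop at $x$ to make $\pi_n(x)$ the total conductance at $x$, and set $\bPi_0:=\bPi_1$. All conductances
now lie in $[1/33,C]$. By symmetry of the conductances and \eqref{flux},
\[
(\nu_{n-1}K_n)(y)=\sum_xh_n(x)\pi_n(x,y)
=\nu_{n-1}(y)+\sum_x\pi_n(x,y)\big(h_n(x)-h_n(y)\big)=\nu_n(y).
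\]
Thus $\nu_0(0)K_{0,n}(0,y)\le\nu_n(y)\le C\omega(y)$, which is \eqref{tight}.

We next check \eqref{loss}. For $|x|<16$, $\pi_n(x)$ does not depend on $n$. For $2^j\le|x|<2^{j+1}$, the value
$h_n(x)$ changes at most once every $4^j$ steps, and $|\nu_n(x)-\nu_{n-1}(x)|\le C4^{-j}\omega(x)$. Hence
\[
\ell_{s,s+r^2}(x)\le C\big(1+r^2(1+|x|)^{-2}\big).
\]
The sum of $(1+|x|)^{-2}$ over any ball of radius $r\ge1$ in $\Z^3$ is at most $Cr$. So
$\ell_{s,s+r^2}(\B(z,r))\le Cr^3\le C'\pi_s(\B(z,r))$.

Finally, suppose that \eqref{ghke} holds. Summing its lower bound over $y$ gives
$\mu_{0,n}(\B(x,\sqrt n))\le Cn^{3/2}$ for all $x$. Its upper bound then provides $L$ such that
$K_{0,n}(z,\B(z,L\sqrt n))\ge1/2$ for all $z$ and $n$. Take $z$ with $d(0,z)=\lceil(L+1)\sqrt n\rceil$. For large $n$,
\eqref{ghke} gives $K_{0,n}(0,y)\ge cK_{0,n}(z,y)$ on $\B(z,L\sqrt n)$. The walk started at $0$ then satisfies
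$\bP(d(0,X_n)\ge\sqrt n)\ge c/2$, in contradiction with \eqref{tight}.
\end{proof}

\begin{thebibliography}{ABGK}

\bibitem[ABGK]{ABGK} G. Amir, I. Benjamini, O. Gurel-Gurevich and G. Kozma.
Random walk in changing environment.
\emph{Stochastic Process. Appl.} {\bf130} (2020). arXiv:1504.04870.

\bibitem[CG]{CG} T. Coulhon and A. Grigor'yan.
Random walks on graphs with regular volume growth.
\emph{Geom. Funct. Anal.} {\bf8} (1998), 656--701.

\bibitem[DG]{DG} E. De Giorgi.
Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari.
\emph{Mem. Accad. Sci. Torino} (3) {\bf3} (1957), 25--43.

\bibitem[Del]{Del} T. Delmotte.
Parabolic Harnack inequality and estimates of Markov chains on graphs.
\emph{Rev. Mat. Iberoamericana} {\bf15} (1999), 181--232.

\bibitem[DHZ]{DHZ} A. Dembo, R. Huang and T. Zheng.
Random walks among time increasing conductances: heat kernel estimates.
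\emph{Probab. Theory Related Fields} {\bf175} (2019), 397--445.
Statement numbers refer to arXiv:1705.07534.

\bibitem[Es]{Es} L. Escauriaza.
Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form.
\emph{Comm. Partial Differential Equations} {\bf25} (2000), 821--845.

\bibitem[Gr]{Gr} A. Grigor'yan.
The heat equation on noncompact Riemannian manifolds.
\emph{Mat. Sb.} {\bf182} (1991), 55--87.

\bibitem[HK]{HK} R. Huang and T. Kumagai.
Stability and instability of Gaussian heat kernel estimates for random walks among time-dependent conductances.
\emph{Electron. Commun. Probab.} {\bf21} (2016). arXiv:1506.02193.

\bibitem[KS]{KS} N. V. Krylov and M. V. Safonov.
A certain property of solutions of parabolic equations with measurable coefficients.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} {\bf44} (1980), 161--175.

\bibitem[LP]{LP} R. Li and J. Park.
Recurrence and transience of random walks in monotonically changing environments.
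arXiv:2609.28848 (2026).

\bibitem[Mo]{Mo} J. Moser.
A Harnack inequality for parabolic differential equations.
\emph{Comm. Pure Appl. Math.} {\bf17} (1964), 101--134.

\bibitem[Mou]{Mou} N. A. Moumeni.
Recurrence and transience in monotone environments: increasing conductances and growing domains.
arXiv:2611.15999 (2026).

\bibitem[Mu]{Mu} S. Mustapha.
Gaussian estimates for spatially inhomogeneous random walks on $\Z^d$.
\emph{Ann. Probab.} {\bf34} (2006), 264--283.

\bibitem[SC]{SC} L. Saloff-Coste.
A note on Poincar\'e, Sobolev, and Harnack inequalities.
\emph{Internat. Math. Res. Notices} (1992), no. 2, 27--38.

\end{thebibliography}

\end{document}
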